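\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\arabic*)}
\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\BH{\mathbb{H}}\def\BT{\mathbb{T}}\def\sH{\mathsf{H}}\def\sA{\mathsf{A}}
\def\CA{\mathcal{A}}\def\CF{\mathcal{F}}\def\CL{\mathcal{L}}\def\CO{\mathcal{O}}
\def\CP{\mathcal{P}}\def\CS{\mathcal{S}}\def\tO{\widetilde{\mathcal{O}}}
\def\ft{\mathfrak{t}}\def\fa{\mathfrak{a}}\def\fg{\mathfrak{g}}
\def\sslash{/\!/}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\re}{Re}

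\title{Twisted Quasimaps and Tilting Modules of Quantized Coulomb Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0em}
\setlength{\parskip}{1em}
\maketitle

\begin{abstract}
We study the vanishing cycle cohomology of torus-fixed twisted quasimaps from $\mathbb{P}^1$ to a smooth Higgs branch, such as a Nakajima variety of an arbitrary quiver. The quantized Coulomb branch acts on it by Hecke modifications at $0$. We show that this produces tilting modules in category $\CO$, or in a cover of $\CO$ when the mass is small. The indecomposable tilting modules are exactly those obtained by inserting an intersection cohomology sheaf at $\infty$, and the modifications at $\infty$ give all homomorphisms between them. For quivers, the construction works with coefficients in any field.
\end{abstract}

\tableofcontents

\section{Introduction}

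\subsection{Higgs and Coulomb branches}
Let $G$ be a connected complex reductive group with maximal torus $T$ and Weyl group $W$. Let $\sA$ be a torus and $N$ a representation of $G\times\sA$. Put $M=N\oplus N^*$, with moment map $\mu:M\to\fg^*$. Fix a character $\chi$ of $G$ and let $M^s$ be the $\chi$-semistable locus. Our standing assumption is that
\begin{equation}\label{eqn:free}
G\text{ acts freely on }M^s.
\end{equation}
The Higgs branch $X=(\mu^{-1}(0)\cap M^s)/G$ is then smooth. This covers the Nakajima varieties of all quivers, for generic $\chi$, and the smooth hypertoric varieties.

For a mass $m\in\fa=\mathrm{Lie}\,\sA$, let $\CA_m$ be the quantized Coulomb branch of \cite{BFN} at $\hbar=1$. It contains $\C[m+\ft]^W$, and in particular $\chi$. Its category $\CO$ consists of the finitely generated modules on which $\C[m+\ft]^W$ acts locally finitely and the real parts of the eigenvalues of $\chi$ are bounded below. When $X$ is the cotangent bundle of the flag variety of $\C^n$, the algebra $\CA_m$ is a central quotient of $U(\mathfrak{gl}_n)$. Other choices give finite $W$-algebras of type $A$, truncated shifted Yangians and spherical rational Cherednik algebras \cite{BFN2,WWY,KN}.

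\subsection{Based and relative quasimaps}
The equivariant cohomology of based quasimaps to the flag variety is a dual Verma module of $U(\mathfrak{gl}_n)$ \cite{FFFR}. An analogue for general $X$ was predicted in \cite{BDGHK}. Actions of $\CA_m$ were constructed by Hilburn, Kamnitzer and Weekes \cite{HKW} and, on the vanishing cycle cohomology of based quasimaps to Nakajima varieties, by Botta and Tamagni \cite{BT}. Varagnolo and Vasserot \cite{VV} relate these modules to microlocal stalks.

Spaces of based quasimaps are usually not compact, and one expects compact moduli spaces to produce tilting modules. For flag varieties this idea goes back to \cite{FK,FFKM}. Shen \cite{Shen} showed that relative quasimaps to the flag variety give tilting modules of $U(\mathfrak{gl}_n)$ with regular integral central character. These are decomposable in general, and a geometric description of the indecomposable ones is left open there. The proof also uses smoothness of the moduli space, which fails for most other targets.

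\subsection{Twisted quasimaps}
We use a different compact space. A \emph{twisted quasimap} to $X$ is a principal $G$ bundle $\mathcal{G}$ on $\mathbb{P}^1$ together with a section $u$ of $(\mathcal{G}\times^GM)\otimes K_{\mathbb{P}^1}^{1/2}$ that satisfies $\mu(u)=0$ and is generically stable. These appear in Nakajima's approach to Coulomb branches \cite{Nak}. There is no condition at $\infty$ and there are no bubbles.

Suppose that $m$ is integral, in the sense of Section \ref{subsec:defs}. Let $\C^*_m$ be the torus that rotates $\mathbb{P}^1$ and acts on $X$ through $m$. Its fixed locus is a union of projective schemes $Q_{\gamma,\delta}$, where $\gamma$ and $\delta$ are the weights of $\mathcal{G}$ at $0$ and $\infty$. Each of them is the critical locus of an explicit function, so it carries a sheaf of vanishing cycles $\varphi$. For each $\delta$, Hecke modifications at $0$ make
\begin{equation}\label{eqn:intro}
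\bigoplus_\gamma H^*(Q_{\gamma,\delta},\varphi)
\end{equation}
a module over $\CA_m$.

The weight $\delta$ enters \eqref{eqn:intro} only through a $G$-equivariant complex $\CF_\delta$ on $N^*$. We call direct summands of sums of these complexes \emph{boundary conditions}. Every boundary condition $\CF$ gives a module $\BT(\CF)$, and \eqref{eqn:intro} is $\BT(\CF_\delta)$. In characteristic zero, the indecomposable boundary conditions are shifted intersection cohomology sheaves, by the decomposition theorem.

\subsection{}
The modules $\BT(\CF)$ naturally lie in a category $\tO$ that has the integral block of $\CO$ as a Serre quotient. The two categories agree when $m$ is large enough in its direction (Proposition \ref{prop:quotient}). When the fixed locus $X^m$ is finite, they also agree under an explicit regularity condition, which for $\mathfrak{gl}_n$ holds at every regular integral central character (Section \ref{subsec:regular}). Our main result is the following.

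\begin{theorem}\label{thm:main}
Assume \eqref{eqn:free} and let $m$ be integral.
\begin{enumerate}
\item The category $\tO$ is standardly stratified, with self-injective strata. If $X^m$ is finite, it is a highest weight category with simple objects indexed by $X^m$.
\item For every boundary condition $\CF$, the module $\BT(\CF)$ is tilting: it has both a standard and a costandard filtration.
\item The functor $\BT$ gives a bijection from the indecomposable boundary conditions whose singular support meets $M^s$, taken up to shift, to the indecomposable tilting modules.
\item $\Hom(\BT(\CF),\BT(\CF'))$ is the quotient of $\Ext^*_G(\CF,\CF')$ by the morphisms that factor through boundary conditions whose singular support misses $M^s$. The Ringel dual of $\tO$ is the category attached in the same way to $(G,N^*)$ and the mass $-m$.
\end{enumerate}
\end{theorem}

The general statement needs neither isolated fixed points nor a symplectic resolution of the Coulomb branch. If $[G,G]$ is simply connected, every block of $\CO$ at every complex mass reduces to the integral case (Remark \ref{rmk:nonintegral}).

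For quivers, the theorem holds with coefficients in a field of any characteristic. In that setting $\tO$ is the category of modules over a steadied quotient of a weighted KLR algebra \cite{WebKLR}. These algebras include the blocks of $q$-Schur algebras up to Morita equivalence, so quasimaps also realize modular tilting modules.

\subsection{}
We rely on Webster's description of weight modules over $\CA_m$ by an Ext algebra of sheaves on $N$ \cite{WebKos,WebGT}, which underlies his Koszul duality between Higgs and Coulomb branches. Stratifications and Ringel dualities were previously obtained by algebraic methods in several families: hypertoric varieties \cite{BLPW}, tensor product algebras \cite{WebKnot}, cyclic quivers \cite{WebRou}, and quantized symplectic resolutions with isolated fixed points \cite{Los}. What is new here is the construction of all tilting modules and their homomorphisms from quasimaps, together with a single proof for all theories satisfying \eqref{eqn:free}.

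The idea of deducing the tilting property from a Bialynicki-Birula decomposition and compactness is taken from \cite{Shen}. As in Section 4 of that paper, we use the cohomology of the fixed locus in place of specialized equivariant cohomology. We do not use, and do not prove, a comparison with the Donaldson--Thomas sheaf of the whole moduli space. We also adapt Lusztig's induction and restriction functors \cite{Lus} and the surjectivity argument of Atiyah--Bott and Kirwan \cite{AB,Kir}.

\subsection{Outline of the paper}
Section \ref{sec:moduli} describes the fixed quasimaps as critical loci. In Section \ref{sec:action} we construct the modules and show that the projective objects of $\tO$ have a similar geometric description. Section \ref{sec:tilting} contains the two filtrations and the proof of Theorem \ref{thm:main}, except for the statement about finite $X^m$. That case is treated in Section \ref{sec:structure}, where we also compute multiplicities.

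\section{The Moduli Space of Twisted Quasimaps}\label{sec:moduli}

\subsection{Definitions and conventions}\label{subsec:defs}
For $\gamma\in\ft_\Q\oplus\fa_\Q$ and a representation $E$ of $T\times\sA$, we write $E^\gamma$, $E^{\gamma>0}$ and $E^{\gamma\ge0}$ for the subspaces on which $\gamma$ has zero, positive and non-negative eigenvalues. Let $G_\gamma\subset P_\gamma$ be the Levi and parabolic subgroups with Lie algebras $\fg^\gamma$ and $\fg^{\gamma\ge0}$, and let $W_\gamma$ be the Weyl group of $G_\gamma$. When we use $\gamma$ as a cocharacter, we clear denominators. We extend $\chi$ by zero on $\fa$. We call $\gamma$ \emph{admissible} if $N^\gamma=0$. In that case $(N^*)^{\gamma>0}$ is the annihilator of $N^{\gamma>0}$.

\textbf{Stability.}
A point $v$ is semistable if $s(v)\ne0$ for some polynomial $s$ with $s(gv)=\chi(g)^ds(v)$ and $d>0$. By \eqref{eqn:free}, semistable points are stable. So for a rational cocharacter $\beta$ of $G$, the Hilbert--Mumford criterion gives
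\begin{equation}\label{eqn:HM}
M^s\cap M^{\beta\ge0}\neq\emptyset\quad\Longrightarrow\quad\chi(\beta)>0\ \text{ or }\ \beta=0.
\end{equation}
Put $Y=M^s/G$. This is a smooth variety with a projective map $\pi:Y\to Y_0=\mathrm{Spec}\,\C[M]^G$. Let $o\in Y_0$ be the image of $0$. We use the invariant function
\[
f(x,\xi)=\xi(x),\qquad (x,\xi)\in N\oplus N^*,
\]
and denote all its pullbacks and descents by the same letter.

\begin{lemma}\label{lem:kempf}
Let $S$ be a subgroup of $T\times\sA\times\C^*$, where $\C^*$ scales $M$. Let $G'$ be the identity component of its centralizer in $G$. A point of $M^S$ is semistable for $G'$ if and only if it is semistable for $G$.
\end{lemma}
\begin{proof}
One direction is clear. Let $v\in M^S$ be unstable for $G$, and let $P$ be its optimal parabolic subgroup \cite{Kem}. By uniqueness, the image of $S$ in $T$ normalizes $P$. Being diagonalizable, it lies in a Levi subgroup of $P$. This Levi subgroup is the centralizer of an optimal cocharacter. That cocharacter lies in $G'$ and destabilizes $v$.
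\end{proof}

In particular, \eqref{eqn:free} passes from $(G,N)$ to every $(G_\nu,N^\nu)$.

\textbf{Integral masses.}
A mass $m\in\fa_\Q$ is \emph{integral} if some $\gamma_0\in m+\ft_\Q$ has eigenvalues in $\Z$ on $\fg$ and in $\frac12+\Z$ on $N$. We fix such $m$ and $\gamma_0$, and put
\[
\Lambda=\gamma_0+X_*(T).
\]
This is a $W$-stable set of admissible elements.

\textbf{Coefficients.}
We say that $(G,N)$ is of \emph{quiver type} if $G$ is a product of general linear groups and every non-zero $T$-weight of $N$ has the form $\pm e_i$ or $e_i-e_j$. This property passes to $(G_\nu,N^\nu)$. Sheaves and cohomology have coefficients in a field $k$, which is arbitrary for quiver type and has characteristic zero otherwise. In both cases, for every Levi subgroup $L$, the ring $H^*_L(pt)$ is even and $H^*_T(pt)\to H^*(L/T)$ is surjective. We omit even shifts from all isomorphisms. Verdier duality is denoted by $D$.

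\subsection{The fixed locus as a critical locus}
For admissible $\gamma$ and $\delta$, put
\[
\widetilde N_\gamma=G\times^{P_\gamma}N^{\gamma>0},\qquad
\widetilde N^*_\delta=G\times^{P_\delta}(N^*)^{\delta>0},\qquad
\widetilde M_{\gamma,\delta}=\widetilde N_\gamma\times\widetilde N^*_\delta .
\]
These are smooth varieties, projective over $N$, $N^*$ and $M$ respectively. Let $\widetilde M^s_{\gamma,\delta}$ be the preimage of $M^s$. Define
\[
Q_{\gamma,\delta}=\bigl\{(gP_\gamma,\,g'P_\delta,\,v)\ :\ v\in gM^{\gamma>0}\cap g'M^{\delta>0}\cap M^s,\ \mu(v)=0\bigr\}\big/G .
\]
Let $Y^+$ be the set of $y\in Y$ for which $\lim_{t\to0}m(t)y$ exists. It is the preimage of the analogous subset of $Y_0$, so it is closed.

\begin{proposition}\label{prop:crit}
\begin{enumerate}
\item $Q_{\gamma,\delta}$ is the scheme-theoretic critical locus of $f$ on $\widetilde M^s_{\gamma,\delta}/G$.
\item If $\gamma\in m+\ft_\Q$, the image of $Q_{\gamma,\delta}$ in $Y$ lies in $Y^+$. If moreover $\delta\in-m+\ft_\Q$, the image lies in $\pi^{-1}(o)$, and $Q_{\gamma,\delta}$ is projective.
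\item The $\C^*_m$-fixed twisted quasimaps are in bijection with the points of the $Q_{\gamma,\delta}$ for $\gamma\in\Lambda/W$ and $\delta\in-\Lambda/W$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $v=(x,\xi)$. Differentiating in $x\in gN^{\gamma>0}$ gives $\xi\in g(N^*)^{\gamma>0}$, and differentiating in $\xi$ gives $x\in g'N^{\delta>0}$. Modulo these equations, the derivatives in $g$ and $g'$ generate the ideal of the functions $\xi(ax)$ for $a\in\fg$. These are the components of $\mu$.

(2) Let $\bar v$ be the image of $v$ in $Y_0$, where $\gamma$ acts as $m$. Since $g^{-1}v\in M^{\gamma>0}$, we have $m(t)\bar v\to o$ as $t\to0$. The condition on $\delta$ gives the same limit as $t\to\infty$. As $Y_0$ is affine, this forces $\bar v=o$.

(3) Given $(g,g',v)$, glue the trivial bundles on the two charts of $\mathbb{P}^1$ by $z^\gamma g^{-1}g'z^\delta$. By integrality this is a single-valued function with values in $G$. The expressions
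\[
z^{\gamma}g^{-1}v\,(dz/z)^{1/2},\qquad z^{-\delta}g'^{-1}v\,(dz/z)^{1/2}
\]
are regular at $0$ and $\infty$ respectively, and they glue to a fixed quasimap.

Conversely, quasimaps have no automorphisms by \eqref{eqn:free}, so a fixed one is equivariant under a finite cover of the rotation group. An equivariant bundle on $\mathbb{A}^1$ is trivial, with action given by a cocharacter, and the trivialization at $z=1$ is unique up to the corresponding parabolic subgroup. Evaluation at $z=1$ therefore gives weights $\gamma\in m+\ft_\Q$ and $\delta\in-m+\ft_\Q$, and a triple $(gP_\gamma,g'P_\delta,v)$ that is unique up to $G$. Both $e^{2\pi i\gamma}$ and $e^{2\pi i\gamma_0}$ act by $-1$ on the stable point $g^{-1}v$. Hence $\gamma\in\Lambda$ by \eqref{eqn:free}, and similarly $\delta\in-\Lambda$.
\end{proof}

\subsection{Bialynicki-Birula decomposition}
Let $\Xi$ be a set of representatives for the $W$-orbits of those $\nu\in m+\ft_\Q$ with $M^\nu\cap M^s\neq\emptyset$. It is finite, and the fixed locus of $m$ in $Y$ is the disjoint union of the $Y_\nu=(M^\nu\cap M^s)/G_\nu$ for $\nu\in\Xi$. By Lemma \ref{lem:kempf}, $X\cap Y_\nu$ is the Higgs branch of $(G_\nu,N^\nu)$.

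Let $q:M^{\nu\ge0}\to M^\nu$ be the projection. The description of equivariant bundles on $\mathbb{A}^1$ used above identifies the attracting set of $Y_\nu$ with
\begin{equation}\label{eqn:attr}
Y_\nu^+=q^{-1}(M^\nu\cap M^s)/P_\nu .
\end{equation}

\begin{lemma}\label{lem:BB}
List $\Xi$ so that $\chi(\nu)$ is non-decreasing. Then the union of the $Y^+_\nu$ over any initial segment is closed in $Y^+$.
\end{lemma}
\begin{proof}
Let $s$ be a $\chi^d$-semi-invariant with $s(m(t)v)=t^{-dc_s}s(v)$. Then $s(\nu(t)v)=t^{d(\chi(\nu)-c_s)}s(v)$. So $s$ vanishes on $Y_\nu^+$ if $\chi(\nu)<c_s$, and at each point of $Y^+_\nu$ some $s$ with $c_s=\chi(\nu)$ is non-zero. Thus $\bigcup_{\chi(\nu)<c}Y_\nu^+$ is cut out in $Y^+$ by the $s$ with $c_s\ge c$.

The set $\bigcup_{\chi(\nu)=c}Y_\nu^+$ has an open cover by the attracting loci of the affine varieties $\{s\ne0\}$ with $c_s=c$. On these loci the limit map is a morphism, so each $Y_\nu^+$ is closed in this set.
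\end{proof}

\section{Action of the Quantized Coulomb Branch}\label{sec:action}

\subsection{Induction and restriction}
Let $\CL_\gamma\in D^b_G(N)$ and $\CF_\delta\in D^b_G(N^*)$ be the pushforwards of the constant sheaves on $\widetilde N_\gamma$ and $\widetilde N^*_\delta$. For $\nu\in\ft_\Q\oplus\fa_\Q$, consider the maps of quotient stacks
\[
[N^\nu/G_\nu]\xleftarrow{\ q\ }[N^{\nu\ge0}/P_\nu]\xrightarrow{\ p\ }[N/G].
\]
Put $\Ind_\nu=p_*q^*$ and $\Res_\nu=q_*p^!$. Since $p$ is proper and $q$ is smooth, $\Ind_\nu$ is left adjoint to $\Res_\nu$ and commutes with $D$. We use the same notation on $N^*$ and on $M$, where the K\"unneth formula gives $\Res_\nu(\CL\boxtimes\CF)=\Res_\nu\CL\boxtimes\Res_\nu\CF$. The sheaves attached to $(G_\nu,N^\nu)$ are denoted by $\CL^\nu_\beta$ and $\CF^\nu_\beta$. They do not change when a multiple of $\nu$ is added to $\beta$.

\begin{lemma}\label{lem:lusztig}
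The following statements hold, as do their analogues for the $\CF_\delta$.
\begin{enumerate}
\item $D\CL_\gamma\simeq\CL_\gamma$, the singular support of $\CL_\gamma$ lies in $G\cdot M^{\gamma>0}$, and $\Ext^*_G(\CL_\delta,\CL_\gamma)$ vanishes in odd degrees.
\item $\Ind_\nu\CL^\nu_\beta\simeq\CL_{\beta+r\nu}$ for large $r$.
\item $\Res_\nu\CL_\gamma\simeq\bigoplus_{w\in W_\nu\backslash W/W_\gamma}\CL^\nu_{w\gamma}$.
\item On the sheaves $\CL_\gamma$ there is a natural isomorphism $D\Res_\nu D\simeq\Res_{-\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims of (1) are the usual properties of a proper pushforward from a smooth variety. The Ext group is the equivariant Borel--Moore homology of $\widetilde N_\delta\times_N\widetilde N_\gamma$. This space is stratified by vector bundles over the $G$-orbits in $G/P_\delta\times G/P_\gamma$, and each stratum has even homology.

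For (2), note that $N^{\beta+r\nu>0}=q^{-1}((N^\nu)^{\beta>0})$ for large $r$, and similarly for the parabolic subgroups.

For (3), the preimage of $N^{\nu\ge0}$ in $\widetilde N_\gamma$ is stratified by the smooth varieties
\begin{equation}\label{eqn:cells}
P_\nu\times^{P_\nu\cap P_{w\gamma}}(N^{\nu\ge0}\cap N^{w\gamma>0}),
\end{equation}
one for each $P_\nu$-orbit in $G/P_\gamma$. Each is an affine space bundle over the variety that defines $\CL^\nu_{w\gamma}$. So $\Res_\nu\CL_\gamma$ is an iterated extension of even shifts of the $\CL^\nu_{w\gamma}$, and it splits by (1).

Part (4) is Braden's theorem \cite{Bra}.
\end{proof}

\subsection{Cohomology with a boundary condition}
Let $U$ be a $G$-variety over $M$ and let $K$ be an equivariant complex on it. Put
\[
\Phi K=R\Gamma_{\{\re f\le0\}}K,\qquad \sH_G(U,K)=H_G^*(U,\Phi K)=H^*_G(U,\{\re f>0\};K).
\]
The functor $\Phi$ commutes with $*$-pushforward and $!$-pullback. The restriction of $\Phi K$ to $f^{-1}(0)$ is the vanishing cycle complex $\varphi K$. It commutes with proper pushforward and with $D$, and it is supported where $df$ lies in the singular support of $K$ \cite{KS,Mas}.

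For $\CL\in D^b_G(N)$ and $\CF\in D^b_G(N^*)$, define
\[
\BH(\CL,\CF)=\sH_G(M^s,\CL\boxtimes\CF).
\]
This is functorial for morphisms of all degrees in both arguments. It is finite-dimensional, since it is computed on the variety $Y$. From now on, $\CL$ and $\CF$ denote direct summands of finite sums of even shifts of sheaves $\CL_\gamma$ and $\CF_\delta$.

\begin{lemma}\label{lem:vanishing}
Let $K$ be the descent of $\CL\boxtimes\CF$ to $Y$.
\begin{enumerate}
\item $\BH(\CL,\CF)=H^*(Y,\varphi K)$.
\item Let $i:Y^+\to Y$ be the inclusion. If $\varphi K$ is supported on $Y^+$, then $\sH(Y^+,i^!K)\to\sH(Y,K)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Scaling $M$ by $\R_{>0}$ contracts $Y_0$ to $o$. The complex $E=\Phi\pi_*K$ is constant along the orbits of this action. So its cohomology on $Y_0$ and its cohomology on $f^{-1}(0)$ both equal the stalk $E_o$ \cite[Proposition 3.7.5]{KS}. This proves (1).

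For (2), embed $Y_0$ in a vector space $V$ using generators of $\C[M]^G$ that are eigenvectors for scaling and for $m$, with $f$ among them. We must show that $H^*(U,E)=0$ for $U=V\setminus V^{m\ge0}$.

Let $\rho:U\to V\sslash m(\C^*)$ be the map to the affine quotient. Let $\Sigma\subset U$ be the set where the component in $V^{m<0}$ has norm one. Then $U\simeq\R_{>0}\times\Sigma$ through $m$, and $E$ is constant along the first factor. The map $\rho|_\Sigma$ is proper. Indeed, at each point of $\Sigma$ some coordinate $v_i$ of negative weight has absolute value at least a fixed positive constant, and the invariant monomials $v_i^av_j^b$ then bound every coordinate $v_j$ of non-negative weight.

Contracting the affine quotient by scaling and using proper base change, we get
\[
H^*(U,E)=(\rho_*E)_0=H^*(\Sigma\cap\rho^{-1}(0),E).
\]
On $\rho^{-1}(0)$ we have $f=0$, so $E=\pi_*\varphi K$ there. This complex vanishes on $U$ by assumption.
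\end{proof}

By part (1) and Proposition \ref{prop:crit},
\begin{equation}\label{eqn:HQ}
\BH(\CL_\gamma,\CF_\delta)=H^*(Q_{\gamma,\delta},\varphi).
\end{equation}
Since $df$ at $(x,\xi)$ is $(\xi,x)$, we also see that $\BH(\CL,\CF)=0$ if the singular support of $\CL$ or of $\CF$ misses $M^s$.

The next two statements do not use \eqref{eqn:free}.

\begin{lemma}\label{lem:dimred}
There is an isomorphism $\sH_G(M,\CL\boxtimes\CF_\delta)\simeq\Ext^*_G(\CL_\delta,\CL)$, natural in $\CL$.
\end{lemma}
\begin{proof}
The left side is $\sH_{P_\delta}(N\times(N^*)^{\delta>0},\CL\boxtimes k)$. The set $\{\re f>0\}$ projects onto $N\setminus N^{\delta>0}$, and the fibers are half-spaces. So pullback identifies the left side with $H^*_{P_\delta}(N,N\setminus N^{\delta>0};\CL)$. By adjunction, this is the right side.
\end{proof}

We recall the Kempf--Ness stratification \cite{Kir,Hos}. There is a finite ordered set of $\beta\in X_*(T)$ with $\chi(\beta)<0$ such that $M\setminus M^s$ is the disjoint union of the strata
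\[
S_\beta\simeq G\times^{P_\beta}q^{-1}(Z_\beta).
\]
Here $Z_\beta\subset M^\beta$ is the semistable locus for some character of $G_\beta$. The set $U_\beta=M^s\cup\bigcup_{\beta'\le\beta}S_{\beta'}$ is open. Over $U_\beta$, the map $G\times^{P_\beta}M^{\beta\ge0}\to M$ is the closed embedding of $S_\beta$.

\begin{lemma}\label{lem:kirwan}
For any character $\chi$, the restriction $\sH_G(M,\CL\boxtimes\CF)\to\sH_G(M^s,\CL\boxtimes\CF)$ is surjective. In particular, the target vanishes in odd degrees.
\end{lemma}
\begin{proof}
We may take $\CL=\CL_\gamma$ and $\CF=\CF_\delta$, and work with the constant sheaf on $\widetilde M=\widetilde M_{\gamma,\delta}$. The preimage of $M^{\beta\ge0}$ is stratified by products of cells \eqref{eqn:cells}. So $\widetilde M^s$ is obtained from $\widetilde M$ by repeatedly removing smooth closed subvarieties $\widetilde S=G\times^{P_\beta}C$, where $C$ is the attracting set of an open subset $\widetilde Z$ of a component of $\widetilde M^\beta$. It suffices to show that each Gysin map is injective.

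The function $f$ is constant on the fibers of $C\to\widetilde Z$, so $\sH_G(\widetilde S,k)=\sH_{G_\beta}(\widetilde Z,k)$. By the Leray--Hirsch theorem this embeds in $\sH_T(\widetilde Z,k)$. The Gysin map followed by restriction to $\widetilde S$ is multiplication by the Euler class $e$ of the normal bundle. Along $\widetilde Z$, this bundle has only negative $\beta$-weights.

We choose a torus $T_\beta\subset T$ that acts trivially on $\widetilde Z$. In characteristic zero, it is the image of $\beta$. For quiver type, it is the torus that scales the eigenspaces of $\beta$ with non-zero eigenvalue in the defining representation of $G$ independently. In both cases, a weight of $\fg\oplus M$ that is non-zero on $\beta$ is non-zero in $H^2_{T_\beta}(pt;k)$. Writing $T=T_\beta\times T'$, we have
\[
\sH_T(\widetilde Z,k)=H^*_{T_\beta}(pt)\otimes\sH_{T'}(\widetilde Z,k).
\]
Modulo terms that raise the degree in the second factor, $e$ acts by a non-zero polynomial in the first factor. So it acts injectively.

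The last claim follows from Lemmas \ref{lem:dimred} and \ref{lem:lusztig}(1).
\end{proof}

\subsection{The category $\tO$}
Let $\CP$ be the category of direct summands of finite sums of even shifts of the $\CL_\gamma$, for admissible $\gamma\in m+\ft_\Q$. Its morphism spaces are the groups $\Ext^*_G$. By a \emph{$\CP$-module} we mean a linear functor from $\CP$ to finite-dimensional vector spaces.

The roots and the weights of $N$ cut $m+\ft_\R$ into finitely many relatively open faces, and $\CL_\gamma$ depends only on the face of $\gamma$. Call $\gamma$ \emph{unstable} if its face contains a ray $\gamma+\R_{\ge0}\beta$ with $\beta\in X_*(T)$ and $\chi(\beta)<0$. In that case $M^{\gamma>0}\subset M^{\beta\ge0}$ misses $M^s$. Call a morphism \emph{negligible} if it is a sum of morphisms that factor through sheaves $\CL_\gamma$ with $\gamma$ unstable.

We define $\tO$ to be the category of $\CP$-modules that vanish on $\CL_\gamma$ for all unstable $\gamma$. It has a duality $V^\vee(\CL)=V(D\CL)^*$. Put
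\[
\Pi_\gamma=\Ext^*_G(\CL_\gamma,-)/(\text{negligible morphisms}).
\]

\begin{proposition}\label{prop:proj}
For admissible $\gamma\in m+\ft_\Q$, we have $\Pi_\gamma\simeq\BH(-,\CF_\gamma)$. If $\gamma\in\Lambda$, every negligible morphism out of $\CL_\gamma$ factors through a sum of sheaves $\CL_{\gamma'}$ with $\gamma'\in\Lambda$ unstable.
\end{proposition}
\begin{proof}
Put $K=\CL\boxtimes\CF_\gamma$. Lemmas \ref{lem:dimred} and \ref{lem:kirwan} give a natural surjection
\[
\Ext^*_G(\CL_\gamma,\CL)=\sH_G(M,K)\longrightarrow\BH(\CL,\CF_\gamma).
\]
It kills negligible morphisms, because the target vanishes at $\CL=\CL_{\gamma'}$ for unstable $\gamma'$.

For each Kempf--Ness cocharacter $\beta$ we have $f\circ p=f\circ q$. So the counit $p_*p^!\to\mathrm{id}$ gives a natural map
\[
\iota_\beta:\sH_{G_\beta}(M^\beta,\Res_\beta K)\to\sH_G(M,K).
\]
We claim that the images of these maps span the kernel. Suppose that a class $a$ vanishes on $U_\beta\setminus S_\beta$. Then $a|_{U_\beta}$ comes from cohomology with supports in $S_\beta$, which is $\sH_{G_\beta}(Z_\beta,\Res_\beta K)$. By Lemma \ref{lem:kirwan} for $G_\beta$, a preimage lifts to a class $b$ on $M^\beta$. Then $a-\iota_\beta(b)$ vanishes on $U_\beta$. The claim follows by induction on $\beta$.

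By Lemmas \ref{lem:lusztig} and \ref{lem:dimred}, the source of $\iota_\beta$ is
\[
\bigoplus_w\Ext^*_{G_\beta}(\CL^\beta_{w\gamma},\Res_\beta\CL)=\bigoplus_w\Ext^*_G(\CL_{w\gamma+r\beta},\CL)
\]
for a large integer $r$. By the Yoneda lemma, $\iota_\beta$ is composition with morphisms $\CL_\gamma\to\CL_{w\gamma+r\beta}$. The elements $w\gamma+r\beta$ are unstable, and they lie in $\Lambda$ if $\gamma$ does.
\end{proof}

Thus $\Pi_\gamma$ lies in $\tO$, and $\Hom(\Pi_\gamma,V)=V(\CL_\gamma)$. So the $\Pi_\gamma$ are projective generators. Hence $\tO$ is the category of finite-dimensional modules over the finite-dimensional algebra $R=\bigoplus\Pi_\gamma(\CL_{\gamma'})$, where $\gamma$ and $\gamma'$ run over the admissible faces. By \eqref{eqn:HQ},
\begin{equation}\label{eqn:null}
M^{\gamma>0}\cap M^s=\emptyset\quad\Longrightarrow\quad\Pi_\gamma=0,\ \text{ and }\ V(\CL_\gamma)=0\ \text{ for all }V\in\tO.
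\end{equation}

Replacing $(N,m)$ by $(N^*,-m)$ does not change $M$, $f$ or $\chi$. It gives categories $\CP^-$ and $\tO^-$, built from the $\CF_\delta$ with $\delta\in-m+\ft_\Q$, and every statement below has a counterpart for them. A \emph{boundary condition} is an object $\CF$ of $\CP^-$. Its module is
\[
\BT(\CF)=\BH(-,\CF)\in\tO.
\]
By Proposition \ref{prop:crit}(2), $\varphi(\CL\boxtimes\CF)$ has compact support on $Y$ for $\CL\in\CP$ and $\CF\in\CP^-$. So Lemma \ref{lem:vanishing}(1) and Verdier duality give
\begin{equation}\label{eqn:selfdual}
\BT(\CF)^\vee\simeq\BT(D\CF).
\end{equation}

\subsection{Comparison with modules over $\CA_m$}
In this subsection $k=\C$. A Hecke modification at $0$ of a fixed quasimap changes the flag $gP_\gamma$ and nothing else. Accordingly, the morphisms of $\CP$ are Borel--Moore classes on the correspondences $\widetilde N_\gamma\times_N\widetilde N_{\gamma'}$. Let $\CP_\Lambda\subset\CP$ be the full subcategory on the $\CL_\gamma$ with $\gamma\in\Lambda$.

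\begin{theorem}[{\cite[Section 4]{WebGT}; see also \cite{WebKos}, \cite[Section 6.1]{KWWY}}]\label{thm:webster}
Consider the finitely generated $\CA_m$-modules $V$ that are sums of generalized eigenspaces $V_\gamma$ of $\C[m+\ft]^W$ with $\gamma\in\Lambda/W$. They form a category equivalent to that of the $\CP_\Lambda$-modules on which morphisms of large degree act by zero. Under this equivalence $V_\gamma=V(\CL_\gamma)$.
\end{theorem}

Our coordinates on $m+\ft$ differ from those of the references by a sign and by the half-integral shift that comes from $K^{1/2}_{\mathbb{P}^1}$. Let $\CO_\Lambda\subset\CO$ be the integral block, consisting of the modules with weights in $\Lambda$.

\begin{proposition}\label{prop:quotient}
Restriction to $\CP_\Lambda$ is a Serre quotient functor $\tO\to\CO_\Lambda$, and it sends $\BT(\CF_\delta)$ to \eqref{eqn:intro}. It is an equivalence if $\Lambda$ meets every open face. This holds after multiplying $m$ and $\gamma_0$ by a large odd integer, which does not change $\tO$.
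\end{proposition}
\begin{proof}
Faces are rational polyhedra. So $\chi$ is bounded below on the weights of $V$ if and only if $V_\gamma=0$ for all unstable $\gamma\in\Lambda$. By the second part of Proposition \ref{prop:proj}, $\CO_\Lambda$ is therefore the category of $eRe$-modules, where $e$ is the idempotent of the faces that meet $\Lambda$. Together with \eqref{eqn:HQ}, this proves the first sentence.

Let $\gamma'$ be a generic element close to $\gamma$. Then $\widetilde N_{\gamma'}\to\widetilde N_\gamma$ is a flag bundle, so $\CL_\gamma$ is a summand of $\CL_{\gamma'}$ by Leray--Hirsch. Hence $ReR=R$ if $\Lambda$ meets every open face. Finally, rescaling $m$ dilates the faces, and a large enough dilate of an open face meets every translate of $X_*(T)$.
\end{proof}

\begin{remark}\label{rmk:nonintegral}
Let $m\in\fa$ and $\gamma_0\in m+\ft$ be arbitrary. Let $G'$ be the centralizer of $e^{2\pi i\gamma_0}$ in $G$, and let $N'$ be its $(-1)$-eigenspace in $N$. By \cite{WebGT}, Theorem \ref{thm:webster} describes the block through $\gamma_0$ once $(G,N)$ is replaced by $(G',N')$. If $[G,G]$ is simply connected, then $G'$ is connected, and $(G',N')$ satisfies \eqref{eqn:free} by Lemma \ref{lem:kempf}. We may replace $\gamma_0$ by a rational element with the same eigenvalues on $\fg'\oplus N'$. This puts us in the integral case.
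\end{remark}

\section{Tilting Modules}\label{sec:tilting}

\subsection{Two filtrations}
For $\nu\in\Xi$, the element $\nu$ acts trivially on $\fg^\nu\oplus N^\nu$. So for $(G_\nu,N^\nu)$, the masses $m$, $0$ and $-m$ give the same sheaves. We regard it as a theory of mass $0$, with set of integral weights $\Lambda-\nu$. Its categories and functors are denoted by $\CP_\nu$, $\tO_\nu$, $\BH_\nu$ and $\BT_\nu$.

At mass $0$, Proposition \ref{prop:proj} says that $\Pi^\nu_\beta\simeq\BT_\nu(\CF^\nu_\beta)$, and this module is self-dual by \eqref{eqn:selfdual}. Hence \emph{the values of $\BT_\nu$ are projective, and projective and injective objects of $\tO_\nu$ coincide.}

For $V\in\tO_\nu$, define
\[
\Delta_\nu V=V\circ\Res_\nu,\qquad \nabla_\nu V=V\circ\Res_{-\nu}.
\]
These modules lie in $\tO$, by Lemma \ref{lem:lusztig}(3) and by \eqref{eqn:null} for $G_\nu$. Both functors are exact, and Lemma \ref{lem:lusztig}(4) gives $\nabla_\nu V\simeq(\Delta_\nu V^\vee)^\vee$. For a projective object $\Pi$ of $\tO_\nu$, we call $\Delta_\nu\Pi$ \emph{standard} and $\nabla_\nu\Pi$ \emph{costandard}.

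\begin{proposition}\label{prop:filt}
\begin{enumerate}
\item For any $\CF$, the module $\BH(-,\CF)$ has an increasing filtration with layers $\Delta_\nu\BT_\nu(\Res_\nu\CF)$ for $\nu\in\Xi$, in order of non-decreasing $\chi(\nu)$.
\item If $\CF$ is a boundary condition, then $\BT(\CF)$ also has a filtration with layers $\nabla_\nu\BT_\nu(\Res_{-\nu}\CF)$.
\end{enumerate}
Both filtrations are natural in $\CF$. In particular, each $\Pi_\gamma$ has a standard filtration, and each $\BT(\CF)$ is tilting.
\end{proposition}
\begin{proof}
Let $\CL\in\CP$ and let $K$ be the descent of $\CL\boxtimes\CF$. By Proposition \ref{prop:crit}(2), $\varphi K$ is supported on $Y^+$. So $\BH(\CL,\CF)=\sH(Y^+,i^!K)$ by Lemma \ref{lem:vanishing}(2).

The closed subsets of Lemma \ref{lem:BB} give long exact sequences, natural in $\CL$ and $\CF$. Let $i_\nu$ be the inclusion of $Y_\nu^+$. By \eqref{eqn:attr} and the identity $f\circ p=f\circ q$, this stratum contributes
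\[
\sH(Y_\nu^+,i_\nu^!K)=\BH_\nu(\Res_\nu\CL,\Res_\nu\CF).
\]
These groups are even by Lemma \ref{lem:kirwan}. So the long exact sequences break into short ones, which proves (1).

If $\CF$ is a boundary condition, then $\varphi K$ is supported on $\pi^{-1}(o)$. This set also lies in the attracting locus of $-m$. The same argument for $-m$ gives (2).
\end{proof}

\subsection{Standard and costandard modules}
For a $\CP$-module $V$, let $j_\nu V=V\circ\Ind_\nu$. This is a $\CP_\nu$-module, because $\Ind_\nu\CL^\nu_\beta=\CL_{\nu+\epsilon\beta}$ for $\beta\in\ft_\Q$ and small $\epsilon>0$. Precomposition reverses adjunctions, so
\begin{equation}\label{eqn:adj}
\Hom(\Delta_\nu V',V)=\Hom(V',j_\nu V).
\end{equation}

\begin{lemma}\label{lem:triangular}
Let $\nu,\nu'\in\Xi$.
\begin{enumerate}
\item $j_\nu\Delta_{\nu'}=0$ and $j_\nu\nabla_{\nu'}=0$ unless $\nu'=\nu$ or $\chi(\nu')<\chi(\nu)$.
\item The unit $\mathrm{id}\to j_\nu\Delta_\nu$ is an isomorphism on $\tO_\nu$, and $j_\nu\nabla_\nu\simeq\mathrm{id}$.
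\item There is a surjection $\Pi_{\nu+\epsilon\beta}\to\Delta_\nu\Pi^\nu_\beta$ whose kernel is filtered by standard modules $\Delta_{\nu'}\Pi'$ with $\chi(\nu')<\chi(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\gamma=\nu+\epsilon\beta$. The summands of $\Res_{\nu'}\CL_\gamma$ and of $\Res_{\nu'}\CF_\gamma$ are indexed by the elements $w\gamma$. By \eqref{eqn:null}, such a summand can contribute only if there is a stable point in
\[
M^{\nu'}\cap M^{w\gamma>0}\ \subset\ M^{\nu'}\cap M^{w\nu\ge0}\ \subset\ M^{w\nu-\nu'\ge0}.
\]
Now $w\nu-\nu'$ lies in $\ft_\Q$. So \eqref{eqn:HM} gives $\chi(\nu')<\chi(\nu)$ or $w\nu=\nu'$. In the second case $\nu'=\nu$ and $w\in W_\nu$. This is a single double coset, and its summand is $\CL^\nu_\beta$, respectively $\CF^\nu_\beta$.

Applied to $\CF_\gamma$, together with Propositions \ref{prop:proj} and \ref{prop:filt}(1), this proves (3).

Applied to $\CL_\gamma$, it proves (1) for $\Delta_{\nu'}$. It also shows that $V$ and $j_\nu\Delta_\nu V$ have the same dimension at every $\CL^\nu_\beta$. In particular, $\Delta_\nu$ kills no non-zero object. The exact functor $\Delta_\nu$ takes the unit to a split injection, so the unit is injective, and hence bijective.

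The statements about $\nabla$ follow by duality, since $j_\nu$ commutes with it.
\end{proof}

Let $\tO_{\ge c}$ be the Serre subcategory of modules $V$ with $j_\nu V=0$ whenever $\chi(\nu)<c$. By the lemma, $\Delta_\nu$ and $\nabla_\nu$ are fully faithful and take values in $\tO_{\ge\chi(\nu)}$.

\begin{proposition}\label{prop:strat}
Let $\Pi\in\tO_\nu$ and $\Pi'\in\tO_{\nu'}$ be projective.
\begin{enumerate}
\item $\Ext^{>0}(\Delta_\nu\Pi,V)=0$ for all $V\in\tO_{\ge\chi(\nu)}$.
\item $\Ext^i(\Delta_\nu\Pi,\nabla_{\nu'}\Pi')=0$ unless $i=0$ and $\nu=\nu'$. In that case it equals $\Hom(\Pi,\Pi')$.
\item For a simple object $E$ of $\tO_\nu$, the module $\Delta_\nu E$ has a simple head $L(\nu,E)$, and $j_\nu L(\nu,E)=E$. Every simple object of $\tO$ arises from a unique pair $(\nu,E)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may take $\Pi=\Pi^\nu_\beta$ and use induction on $\chi(\nu)$. Let $J$ be the kernel in Lemma \ref{lem:triangular}(3). Its layers have no higher Ext groups with $V$ by induction, and no homomorphisms to $V$ by \eqref{eqn:adj}. So $\Ext^*(J,V)=0$, and the claim follows.

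(2) If $\chi(\nu')\ge\chi(\nu)$, use (1), \eqref{eqn:adj} and Lemma \ref{lem:triangular}. Otherwise apply the duality, which gives $\Ext^i(\Delta_{\nu'}\Pi'^\vee,\nabla_\nu\Pi^\vee)$. Since $\Pi'^\vee$ is projective, we are back in the first case.

(3) By \eqref{eqn:adj}, $j_\nu$ kills no non-zero quotient of $\Delta_\nu E$. As $j_\nu\Delta_\nu E=E$ is simple, the proper submodules are exactly those killed by $j_\nu$. So there is a unique maximal one.

The projective generators have standard filtrations, so every simple module is a quotient of some $\Delta_\nu E$. Finally, $\nu$ is the unique element of $\Xi$ with smallest $\chi(\nu)$ such that $j_\nu L(\nu,E)\ne0$. This recovers the pair $(\nu,E)$.
\end{proof}

Lemma \ref{lem:triangular} and Propositions \ref{prop:filt} and \ref{prop:strat} say that $\tO$ is standardly stratified with strata $\tO_\nu$. See \cite{BS} for this formalism.

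\subsection{Indecomposable tilting modules}
The pairing $\BH$ defines contravariant functors $\Theta:\tO\to\tO^-$ and $\Theta^-:\tO^-\to\tO$ by
\[
(\Theta V)(\CF)=\Hom(V,\BH(-,\CF)),\qquad(\Theta^-V')(\CL)=\Hom(V',\BH(\CL,-)).
\]
They are adjoint to each other. So there is a natural map $u_V:V\to\Theta^-\Theta V$, and $\Theta(u_V)$ is a split surjection. We write $\Theta_\nu$ for the analogous functor on $\tO_\nu$. The standard functors of $\tO^-$ are $\Delta^-_\nu V'=V'\circ\Res_{-\nu}$.

\begin{theorem}\label{thm:ringel}
The functors $\Theta$ and $\Theta^-$ are mutually inverse exact anti-equivalences between the modules with a standard filtration in $\tO$ and in $\tO^-$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:filt}(2) and \ref{prop:strat}(2), $\Theta$ is exact on modules with a standard filtration. The same propositions give
\[
\Hom(\Delta_\nu\Pi,\BT(\CF))=\Hom(\Pi,\BT_\nu(\Res_{-\nu}\CF))
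\]
for projective $\Pi$, naturally in $\CF$. In other words,
\begin{equation}\label{eqn:theta}
\Theta\Delta_\nu\Pi\simeq\Delta^-_\nu\Theta_\nu\Pi .
\end{equation}
By the Yoneda lemma, $\Theta_\nu\Pi^\nu_\beta=\BH_\nu(\CL^\nu_\beta,-)$. By Proposition \ref{prop:proj} for $(N^\nu)^*$, this is the projective module represented by $\CF^\nu_\beta$. So $\Theta$ sends standard modules to standard modules. The same argument for $\Theta^-$ shows that $V=\Delta_\nu\Pi^\nu_\beta$ is isomorphic to $\Theta^-\Theta V$.

Use such an isomorphism to regard $u_V$ as an endomorphism $a$ of $V$. Then $\Theta(a)$ is surjective, hence invertible. Let $V_0$ be the summand in the Fitting decomposition of $V$ on which $a$ is nilpotent. On $\Theta V_0$, the map $\Theta(a)$ is both nilpotent and invertible, so $\Theta V_0=0$.

As $\Delta_\nu$ is fully faithful, $V_0=\Delta_\nu\Pi_0$ for a summand $\Pi_0$ of $\Pi^\nu_\beta=\BT_\nu(\CF^\nu_\beta)$. If $\Pi_0\neq0$, its inclusion is a non-zero element of $(\Theta_\nu\Pi_0)(\CF^\nu_\beta)$. Then $\Theta V_0\ne0$ by \eqref{eqn:theta}, a contradiction. Hence $V_0=0$, and $u_V$ is an isomorphism.

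This property passes to direct sums, summands and extensions. So it holds for all modules with a standard filtration. By symmetry, the same is true in $\tO^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)--(4)]
Part (2) is contained in Proposition \ref{prop:filt}.

For (4), let $\Pi^-_\CF\in\tO^-$ be the projective module represented by a boundary condition $\CF$. It is a summand of a module with a standard filtration, and $\Theta^-\Pi^-_\CF=\BT(\CF)$. Theorem \ref{thm:ringel} gives
\begin{equation}\label{eqn:hom}
\Hom(\BT(\CF),\BT(\CF'))=\Hom(\Pi^-_{\CF'},\Pi^-_\CF)=\Ext^*_G(\CF,\CF')/(\text{negligible}).
\end{equation}
For unstable $\delta$, the singular support of $\CF_\delta$ misses $M^s$. Conversely, $\BT$ kills every boundary condition with this property. So \eqref{eqn:hom} is the formula in (4).

We turn to (3). Let $\CS$ be an indecomposable boundary condition, so that its degree zero endomorphism ring is local. By \eqref{eqn:hom}, $\End\BT(\CS)$ is a finite-dimensional graded algebra whose degree zero part is local or zero. Such an algebra is itself local or zero \cite{GG}. If it is zero, then the identity of $\CS$ is negligible, so $\CS$ is a summand of a shift of an unstable $\CF_\delta$. Thus $\BT(\CS)$ is indecomposable exactly when the singular support of $\CS$ meets $M^s$, and it is zero otherwise.

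Suppose that $\BT(\CS)\simeq\BT(\CS')\ne0$. Lift the isomorphism and its inverse using \eqref{eqn:hom}, and take homogeneous components. Some composition $\CS\to\CS'[n]\to\CS$ is then invertible, so $\CS\simeq\CS'[n]$.

Finally, let $V$ be a tilting module. Every standard module is a quotient of a projective module by a submodule with a standard filtration. This follows from Lemma \ref{lem:triangular}(3) after adding a complementary summand. By the horseshoe lemma in $\tO^-$, there is an exact sequence $0\to J\to\Pi^-_\CF\to\Theta V\to0$ in which $J$ has a standard filtration. Applying $\Theta^-$ gives
\[
0\to V\to\BT(\CF)\to\Theta^-J\to0 .
\]
This sequence splits by Proposition \ref{prop:strat}(2). By the Krull--Schmidt theorem, $V$ is a sum of modules $\BT(\CS)$. This proves (3). Together with \eqref{eqn:hom}, it also identifies the Ringel dual of $\tO$ with $\tO^-$.
\end{proof}

\section{Structure of $\BT(\CF)$ for Isolated Fixed Points}\label{sec:structure}

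In this section $X^m$ is finite. Then every $(G_\nu,N^\nu)$ has a finite Higgs branch.

\subsection{The strata}
We first fix one of these theories and drop $\nu$ from the notation. So in this subsection $m=0$, $\Lambda\subset\ft_\Q$, and $X$ is a finite reduced scheme. The complex $\varphi(\CL\boxtimes\CF)$ is supported on $X$. Hence there is a natural decomposition $\BH=\bigoplus_{p\in X}\BH_p$, compatible with duality.

Let $p\in X$ be represented by $v$. Scaling fixes $p$, so there is a cocharacter $h$ of $G$ with $h(t)v=tv$. We choose $v$ so that $h\in X_*(T)$, and put $\eta_p=h/2$. Both $h(-1)$ and $e^{2\pi i\gamma_0}$ send $v$ to $-v$. So $\eta_p\in\Lambda$ by \eqref{eqn:free}. Put
\[
E_p=\BH_p(-,\CF_{\eta_p}).
\]
Near $v$, the variety $\mu^{-1}(0)$ coincides with the Lagrangian orbit $Gv$. Let $a_p(\CL)$ and $b_p(\CF)$ be the multiplicities of this orbit in the characteristic cycles of $\CL$ and $\CF$.

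\begin{proposition}\label{prop:point}
The $E_p$ are pairwise non-isomorphic simple modules with $\End E_p=k$, and
\[
\BT(\CF)\simeq\bigoplus_{p\in X}E_p^{\oplus|b_p(\CF)|}.
\]
In particular, $\tO$ is semisimple. Moreover $E_p(\CL_{\eta_p})=k$, and $E_p(\CL_\beta)=0$ for all $\beta\in\Lambda$ with $\chi(\beta)<\chi(\eta_p)$.
\end{proposition}
\begin{proof}
Write $\eta=\eta_p$. The part of $Q_{\beta,\beta'}$ over $p$ is $B_\beta\times B_{\beta'}$, where
\[
B_\beta=\{gP_\beta: v\in gM^{\beta>0}\}.
\]
This is a projective scheme on which $h$ acts. Let $\beta\in\Lambda$, and let $gP_\beta\in B_\beta$ be fixed by $h$. We can choose $g$ so that $\beta_1=g\beta g^{-1}$ commutes with $h$. The positive eigenvalues of $\beta_1$ on $M$ are at least $\frac12$, so $v\in M^{\beta_1-\eta\ge0}$. By \eqref{eqn:HM}, either $\chi(\beta)>\chi(\eta)$ or $\beta_1=\eta$.

It follows that $B_\beta$ is empty if $\chi(\beta)<\chi(\eta)$. It also follows that $B_\eta$ has a single fixed point, so it is a single point. Its tangent space is $\{y\in\fg^{\eta<0}:yv\in M^{\eta>0}\}$. For such $y$, the vector $yv$ has only negative $\eta$-weights. So $yv=0$, and $y=0$ by \eqref{eqn:free}. Thus the critical point of $f$ over $p$ is non-degenerate, and $E_p(\CL_\eta)=k$.

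The module $E_p$ is a summand of $\Pi_\eta$. So it is generated by the line $E_p(\CL_\eta)$, and every non-zero quotient of it is non-zero at $\CL_\eta$. Since $E_p$ is self-dual, the same holds for its non-zero submodules. Hence $E_p$ is simple and $\End E_p=k$.

By \eqref{eqn:hom}, every homomorphism $\BT(\CF)\to\BT(\CF')$ comes from a morphism of sheaves, so it preserves the decomposition by points. Thus there are no non-zero homomorphisms between summands that belong to different points. Therefore the $E_p$ are pairwise non-isomorphic, and
\[
\Hom(E_p,\BH_p(-,\CF))=\Hom(\Pi_\eta,\BH_p(-,\CF))=\BH_p(\CL_\eta,\CF).
\]
We obtain an injection
\begin{equation}\label{eqn:inj}
E_p\otimes\BH_p(\CL_\eta,\CF)\hookrightarrow\BH_p(-,\CF).
\end{equation}

By Lemma \ref{lem:kirwan}, $\dim\BH_p(\CL,\CF)$ is the Euler characteristic of the vanishing cycles at $p$. By the microlocal index theorem \cite[Section 9.5]{KS}, this is, up to a fixed sign, the local intersection number of the graph of $df$ with the characteristic cycle. Near $df_v$, the characteristic cycle of $\CL\boxtimes\CF$ is $a_p(\CL)b_p(\CF)$ times $Gv\times Gv$. So
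\[
\dim\BH_p(\CL,\CF)=\kappa\,a_p(\CL)\,b_p(\CF)
\]
for an integer $\kappa$ independent of $\CL$ and $\CF$. The value at $(\CL_\eta,\CF_\eta)$ is $1$, so $\kappa$, $a_p(\CL_\eta)$ and $b_p(\CF_\eta)$ are all $\pm1$. Hence $\dim\BH_p(\CL_\eta,\CF)=|b_p(\CF)|$, and the two sides of \eqref{eqn:inj} have the same dimension at every $\CL$. This proves the formula for $\BT(\CF)$.

At mass $0$ the modules $\BT(\CF_\beta)$ are projective generators, so $\tO$ is semisimple.
\end{proof}

\subsection{Multiplicities}
We return to the original theory. For $p\in X^m$, let $\nu_p\in\Xi$ be the element with $p\in Y_{\nu_p}$. Put $\Delta(p)=\Delta_{\nu_p}E_p$, and let $L(p)$ be its head. The next statement completes the proof of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:hw}
The category $\tO$ is a highest weight category with standard objects $\Delta(p)$ for $p\in X^m$, where $p>p'$ if $\chi(\nu_p)<\chi(\nu_{p'})$. For every boundary condition $\CF$,
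\[
(\BT(\CF):\Delta(p))=\bigl|b_p(\Res_{\nu_p}\CF)\bigr| .
\]
\end{corollary}
\begin{proof}
By Propositions \ref{prop:strat}(3) and \ref{prop:point}, the $L(p)$ are the simple objects. By Lemma \ref{lem:triangular}, $L(p)$ occurs once in $\Delta(p)$, and the other composition factors $L(p')$ have $p'<p$. By Proposition \ref{prop:strat}(1), $\Delta(p)$ is the projective cover of $L(p)$ in $\tO_{\ge\chi(\nu_p)}$. By Propositions \ref{prop:filt} and \ref{prop:point}, a projective generator of $\tO$ is filtered by the $\Delta(p)$. This proves the first claim, and the same two propositions give the formula.
\end{proof}

\subsection{Regular masses}\label{subsec:regular}
Let $k=\C$, and put $\gamma_p=\nu_p+\eta_p\in\Lambda$. We call $m$ \emph{regular} if
\[
\chi(\nu_p)<\chi(\nu_{p'})\quad\Longrightarrow\quad\chi(\gamma_p)<\chi(\gamma_{p'})
\]
for all $p,p'\in X^m$. This is a finite list of inequalities that can be read off from the fixed points.

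\begin{corollary}
If $m$ is regular, then $\tO\simeq\CO_\Lambda$. The module $\Delta(p)$ is the Verma module of lowest weight $\gamma_p$, that is, the projective cover of $L(p)$ among the modules whose weights $\gamma$ all satisfy $\chi(\gamma)\ge\chi(\gamma_p)$.
\end{corollary}
\begin{proof}
Write $\nu=\nu_p$. By Lemma \ref{lem:lusztig}(3), $\Delta(p)(\CL_\gamma)=\bigoplus_wE_p(\CL^\nu_{w\gamma-\nu})$. By Proposition \ref{prop:point}, $\gamma_p$ is therefore a weight of $\Delta(p)$, and it minimizes $\chi$ among the weights in $\Lambda$.

By regularity, $\gamma_p$ is not a weight of any composition factor other than the head. So it is a weight of $L(p)$. Thus the quotient functor of Proposition \ref{prop:quotient} kills no simple object, and it is an equivalence.

If all weights of $V$ satisfy $\chi(\gamma)\ge\chi(\gamma_p)$, then regularity shows that its composition factors lie in $\tO_{\ge\chi(\nu_p)}$. The last claim now follows from Proposition \ref{prop:strat}(1).
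\end{proof}

For example, take $G=\prod_{i<n}GL(i)$ and $N=\bigoplus_{i<n}\Hom(\C^i,\C^{i+1})$, with $\chi$ chosen so that $X$ is the cotangent bundle of the flag variety. Let $m$ act on $\C^n$ with distinct integer eigenvalues. The fixed points are the coordinate flags in the zero section. At each of them, $\eta_p$ is the central element that acts on $\C^i$ by $(i-n)/2$. Since this does not depend on $p$, the mass is regular. Here $\CO_\Lambda$ is the regular integral block of the category $\CO'$ of \cite{Shen}, and Theorem \ref{thm:main}(3) describes its indecomposable tilting modules.

\begin{thebibliography}{99}
\bibitem{AB} M. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).
\bibitem{BT} T. M. Botta, S. Tamagni, \emph{Quasimap critical cohomology, Coulomb branches, and quantum groups}, arXiv:2608.29400.
\bibitem{Bra} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).
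\bibitem{BLPW} T. Braden, A. Licata, N. Proudfoot, B. Webster, \emph{Gale duality and Koszul duality}, Adv. Math. 225 (2010).
\bibitem{BFN} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018).
\bibitem{BFN2} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).
\bibitem{BS} J. Brundan, C. Stroppel, \emph{Semi-infinite highest weight categories}, arXiv:1808.08022.
\bibitem{BDGHK} M. Bullimore, T. Dimofte, D. Gaiotto, J. Hilburn, H.-C. Kim, \emph{Vortices and Vermas}, Adv. Theor. Math. Phys. 22 (2018).
\bibitem{FFFR} B. Feigin, M. Finkelberg, I. Frenkel, L. Rybnikov, \emph{Gelfand--Tsetlin algebras and cohomology rings of Laumon spaces}, Selecta Math. 17 (2011).
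\bibitem{FFKM} B. Feigin, M. Finkelberg, A. Kuznetsov, I. Mirkovi\'c, \emph{Semi-infinite flags II}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
\bibitem{FK} M. Finkelberg, A. Kuznetsov, \emph{Global intersection cohomology of quasimaps' spaces}, Int. Math. Res. Not. (1997).
\bibitem{GG} R. Gordon, E. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982).
\bibitem{HKW} J. Hilburn, J. Kamnitzer, A. Weekes, \emph{BFN Springer theory}, arXiv:2004.14998.
\bibitem{Hos} V. Hoskins, \emph{Stratifications associated to reductive group actions on affine spaces}, Q. J. Math. 65 (2014).
\bibitem{KWWY} J. Kamnitzer, B. Webster, A. Weekes, O. Yacobi, \emph{Lie algebra actions on module categories for truncated shifted Yangians}, arXiv:2203.12429.
\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.
\bibitem{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
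\bibitem{Kir} F. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.
\bibitem{KN} R. Kodera, H. Nakajima, \emph{Quantized Coulomb branches of Jordan quiver gauge theories and cyclotomic rational Cherednik algebras}, Proc. Sympos. Pure Math. 98 (2018).
\bibitem{Los} I. Losev, \emph{On categories $\mathcal O$ for quantized symplectic resolutions}, Compos. Math. 153 (2017).
\bibitem{Lus} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
\bibitem{Mas} D. Massey, \emph{Natural commuting of vanishing cycles and the Verdier dual}, Pacific J. Math. 284 (2016).
\bibitem{Nak} H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, I}, Adv. Theor. Math. Phys. 20 (2016).
\bibitem{Shen} C. Shen, \emph{Relative quasimaps and tilting module of $U(\mathfrak{gl}_n)$}, arXiv:2509.04690.
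\bibitem{VV} M. Varagnolo, E. Vasserot, \emph{The non symmetric Hikita conjecture}, arXiv:2611.27331.
\bibitem{WebKos} B. Webster, \emph{Koszul duality between Higgs and Coulomb categories $\mathcal O$}, arXiv:1611.06541.
\bibitem{WebGT} B. Webster, \emph{Gelfand--Tsetlin modules in the Coulomb context}, Ann. Represent. Theory 1 (2024), arXiv:1904.05415.
\bibitem{WebKLR} B. Webster, \emph{Weighted Khovanov--Lauda--Rouquier algebras}, Doc. Math. 24 (2019).
\bibitem{WebKnot} B. Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017).
\bibitem{WebRou} B. Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, Forum Math. Sigma 5 (2017).
\bibitem{WWY} B. Webster, A. Weekes, O. Yacobi, \emph{A quantum Mirkovi\'c--Vybornov isomorphism}, Represent. Theory 24 (2020).
\end{thebibliography}

\end{document}
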